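# Elementary proofs of the Hatipoğlu–Lomp theorems on locally finite injective hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatipoğlu and Lomp characterised the Noetherian algebras whose locally finite modules are closed under essential extensions. They also gave a sufficient condition in terms of Artin–Rees ideals, polynormal ideals and polynomial identities, and reduced the question for Hopf algebras to the trivial module. We give short, elementary proofs of all three theorems. The main step is a single minimal-counterexample argument. It replaces Jategaonkar's theorem, the structure theory of PI rings and the Artin–Rees theorem for normal elements. The proofs work for left Noetherian algebras over any field.

## 1. Introduction

Throughout, $K$ is any field, algebras are unital $K$-algebras, modules are left modules, and "ideal" means two-sided ideal. We write $E(M)$ for the injective hull of $M$, and $\operatorname{Loc}(M)$ for the sum of its finite-dimensional submodules. The module $M$ is *locally finite* if $M=\operatorname{Loc}(M)$. We call an algebra $A$ *essentially closed* if every essential extension of a locally finite $A$-module is locally finite. The *finite dual* $A^\circ$ consists of the linear forms on $A$ that vanish on an ideal of finite codimension.

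An ideal $Q$ has the *Artin–Rees property* if, for every submodule $N$ of a finitely generated module $M$, there is $n\ge1$ with $N\cap Q^nM\subseteq QN$. An element $x$ of a ring $B$ is *normal* if $xB=Bx$. An ideal is *polynormal* if it has generators $x_1,\dots,x_t$, each normal modulo the ideal generated by its predecessors.

### The theorems

**Theorem A.** *For a left Noetherian algebra $A$, the following are equivalent.*

- (a) *$A$ is essentially closed.*
- (b) *$E(V)$ is locally finite for every finite-dimensional simple module $V$.*
- (c) *$\operatorname{Loc}(E)$ is a direct summand of $E$ for every injective module $E$.*
- (d) *$A^\circ$ is an injective $A$-module.*

Call an ideal $Q$ of $A$ *admissible* if both of the following hold:

- (i) $Q$ has the Artin–Rees property or is polynormal;
- (ii) $A/Q$ satisfies a polynomial identity (is PI) or is essentially closed.

**Theorem B.** *Let $A$ be left Noetherian. If a finite-dimensional simple module $V$ is annihilated by an admissible ideal, then $E(V)$ is locally finite. Consequently, if every maximal ideal of finite codimension contains an admissible ideal, then $A$ is essentially closed.*

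**Theorem C.** *Let $H$ be a Hopf algebra with trivial module $K$. If $E(K)$ is locally finite, then so is $E(V)$ for every finite-dimensional module $V$. Consequently, a left Noetherian Hopf algebra is essentially closed if and only if $E(K)$ is locally finite.*

These are the three main theorems of Hatipoğlu and Lomp [HL2, Theorems 0.1–0.3], with weaker hypotheses. In [HL2], the field is algebraically closed of characteristic zero and the algebras are Noetherian. Theorem B is proved there in two cases:

- $Q$ has the Artin–Rees property and $A/Q$ is an *affine* PI algebra;
- $Q$ is polynormal and $A/Q$ is essentially closed.

Theorem C is proved there when the antipode is bijective, or when the finite-dimensional simple modules are one-dimensional. Its final equivalence is printed in [HL2] without repeating the Noetherian hypothesis. The example in Section 4 shows that this hypothesis cannot be omitted.

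### Previous proofs

The proof of Theorem A in [HL2] consists of six implications. It identifies locally finite modules with $A^\circ$-comodules. It then uses the injectivity of a coalgebra as a comodule over itself, the embedding of comodules in direct sums of copies of the coalgebra, and the injectivity of direct sums of injectives over a Noetherian ring. For enveloping algebras, Feldvoss [F, §3] had earlier deduced (d) from (a) by viewing $A^\circ$ inside the full dual $A^*$.

Theorem B is the one that rests on substantial ring theory. The PI case in [HL2] uses Jategaonkar's theorem on injective hulls of simple modules (see [J1, J2]) and the finite dimensionality of simple modules over affine PI algebras. The simplest alternative I know is due to Schelter [Sch]. He gave a short proof that finitely generated essential extensions of Artinian modules are Artinian over a fully bounded, two-sided Noetherian ring with Artinian primitive factors. To apply this, one still needs PI structure theory, both to verify its hypotheses and to pass from finite length to finite dimension.

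The polynormal case has a separate proof in [HL2], adapted from an argument of Jategaonkar (see also [HL1, §2]). It uses the Artin–Rees theorem for normal elements, a filtration, and induction on the number of generators.

Theorem C is proved in [HL2] through an isomorphism of Hom-modules involving the inverse antipode, with a second argument by winding automorphisms for the one-dimensional case. A recent preprint of Sciandra [Sci] proves that one-sided Noetherian Hopf algebras have bijective antipode. We do not need that result.

### What is new

The main contribution is the proof of Theorem B. It treats all cases together and uses none of the ring-theoretic theorems just mentioned. The polynomial identity is simply applied to one well-chosen vector.

Theorem A is proved by a cycle of four short implications, without comodules, socles or infinite direct sums. Theorem C is proved by writing down one embedding, which does not involve the inverse antipode. These two proofs are economical arrangements of standard ideas.

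Apart from definitions and their immediate consequences, we use only three textbook facts.

1. Injective hulls exist, and an injective module containing $M$ contains an injective hull of $M$.
2. A finite-dimensional algebra with a faithful simple module is simple.
3. By linearisation, a PI algebra satisfies a nonzero multilinear identity $\sum_{\pi\in \mathrm{Sym}(d)}c_\pi X_{\pi(1)}\cdots X_{\pi(d)}$, with $c_\pi\in K$ and $d\geq1$.

Several ideas are borrowed. The use of $A^*$ follows Feldvoss. Maximal annihilators and Fitting's chain of kernels are classical devices. Lowering the degree of an identity by passing to a smaller one-sided ideal comes from proofs of Posner's theorem; see [H, Chapter 7], and compare [Am, M]. The embedding in Section 4 comes from the usual adjunction for dual objects [EGNO, §2.10]. We prove everything we need of these.

## 2. Proof of Theorem A

Make $A^*=\operatorname{Hom}_K(A,K)$ a module by $(af)(b)=f(ba)$. For every module $X$ there is a natural isomorphism
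$$
\operatorname{Hom}_K(X,K)\cong\operatorname{Hom}_A(X,A^*),\qquad
\lambda\mapsto\widetilde\lambda,\qquad \widetilde\lambda(x)(a)=\lambda(ax),
$$
whose inverse is given by evaluation at $1$. The left side is exact in $X$, so $A^*$ is injective.

A form $f$ vanishes on an ideal $I$ if and only if $If=0$. An element of a module generates a finite-dimensional submodule if and only if some ideal of finite codimension annihilates it. Hence
$$A^\circ=\operatorname{Loc}(A^*).$$

**(a) ⇒ (c).** The injective module $E$ contains an injective hull of $\operatorname{Loc}(E)$. By (a) this hull is locally finite, so it equals $\operatorname{Loc}(E)$. Thus $\operatorname{Loc}(E)$ is injective, and is a direct summand.

**(c) ⇒ (d).** By (c), $A^\circ$ is a direct summand of the injective module $A^*$.

**(d) ⇒ (b).** Choose a nonzero linear form $\lambda$ on $V$. Since $V$ is simple and finite-dimensional, $\widetilde\lambda$ embeds $V$ in $A^\circ$. By (d), the locally finite module $A^\circ$ contains a copy of $E(V)$.

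**(b) ⇒ (a).** Let $N\subseteq M$ be essential, with $N$ locally finite. For every finitely generated submodule $X\subseteq M$, the module $X\cap N$ is finitely generated, and hence finite-dimensional. Suppose some such $X$ is infinite-dimensional, and choose one with $\dim(X\cap N)$ minimal.

The nonzero module $X\cap N$ contains a simple submodule $V$. Extend the inclusion $V\to E(V)$ to a homomorphism $X\to E(V)$. Its image is finite-dimensional by (b). Its kernel is therefore infinite-dimensional, is finitely generated, and does not contain $V$. This contradicts minimality. ∎

## 3. Proof of Theorem B

Let $Q$ be admissible with $QV=0$, and suppose that $E(V)$ is not locally finite. Among its finitely generated infinite-dimensional submodules, choose $M$ with maximal annihilator. Put $B=A/\operatorname{Ann}_A(M)$. Then $M$ is a Noetherian $B$-module with two properties:

- every nonzero submodule of $M$ contains $V$, since $V$ is simple and essential in $E(V)$;
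- every infinite-dimensional submodule of $M$ is faithful over $B$, by maximality.

**Step 1.** *If $L$ is a nonzero left ideal of $B$ and $N\subseteq M$ is an infinite-dimensional submodule, then $LN$ is infinite-dimensional.*

Since $B$ is left Noetherian, we can write the ideal $J=LB$ as $Bb_1+\dots+Bb_r$. As $JN=LN$, there is a linear map
$$
N\longrightarrow (LN)^{\oplus r},\qquad u\longmapsto(b_1u,\dots,b_ru).
$$
Its kernel is $\{u\in N:Ju=0\}$. This is a submodule because $J$ is two-sided, and it is not faithful because $J\ne0$. So the kernel is finite-dimensional, and $LN$ must be infinite-dimensional.

**Step 2.** *$QM=0$.*

By repeated use of Step 1, $J^nM\neq0$ for every nonzero ideal $J$ of $B$. Hence
$$
V\subseteq J^nM\qquad\text{for all nonzero ideals $J$ of $B$ and all } n\ge1. \tag{1}
$$
Suppose the image of $Q$ in $B$ is nonzero.

If $Q$ has the Artin–Rees property, then (1) gives $V=V\cap Q^nM\subseteq QV=0$ for some $n$, which is absurd.

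If $Q$ is polynormal, let $x$ be the first nonzero term among the images of $x_1,\dots,x_t$ in $B$. Then $xB=Bx$ and $xV=0$. Since $x^nB=Bx^n$, the sets $M_n=\{m\in M:x^nm=0\}$ form an ascending chain of submodules. By (1), $V\subseteq(Bx)^nM=x^nM$. So for each $n$ there is $m\in M$ with $0\ne x^nm\in V$, and this $m$ lies in $M_{n+1}\setminus M_n$. That is impossible, because $M$ is Noetherian.

**Step 3.** *For every nonzero left ideal $L$ of $B$, there is $m\in M$ such that $Lm$ is faithful and the left ideal $L'=\{a\in L:am=0\}$ is nonzero.*

The module $LM=\sum_{m\in M}Lm$ is infinite-dimensional by Step 1. Being Noetherian, it is the sum of finitely many of the submodules $Lm$. So some $Lm$ is infinite-dimensional, and hence faithful.

In particular, $L$ is infinite-dimensional. As $L$ was arbitrary, $B$ has no nonzero finite-dimensional left ideal. But $Lm$ contains the finite-dimensional module $V$. The surjection $L\to Lm$, $a\mapsto am$, is therefore not an isomorphism, so $L'\ne0$.

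**Step 4.** *$B$ is not PI.*

Otherwise some nonzero multilinear polynomial $f(X_1,\dots,X_d)$ vanishes on some nonzero left ideal $L$, for instance on $B$ itself. Choose the pair $(f,L)$ with $d$ minimal. Since $L\neq0$, we have $d\ge2$. After renumbering the variables, write
$$
f=g(X_1,\dots,X_{d-1})\,X_d+h,
$$
where $g$ is nonzero and multilinear, and no monomial of $h$ ends in $X_d$.

Take $m$ and $L'$ from Step 3. Let $a_1,\dots,a_{d-1}\in L'$ and $a\in L$. Each monomial of $h(a_1,\dots,a_{d-1},a)$ ends in an element of $L'$, and so kills $m$. Therefore
$$
0=f(a_1,\dots,a_{d-1},a)\,m=g(a_1,\dots,a_{d-1})\,am .
$$
Since $a\in L$ is arbitrary and $Lm$ is faithful, $g(a_1,\dots,a_{d-1})=0$. Thus $g$ vanishes on the nonzero left ideal $L'$, contradicting the minimality of $d$.

**Conclusion.** By Step 2, $M$ is a finitely generated infinite-dimensional essential extension of $V$ over $A/Q$. So $A/Q$ is not essentially closed. Also by Step 2, $B$ is a quotient of $A/Q$, so $A/Q$ is not PI by Step 4. This contradicts (ii). Hence $E(V)$ is locally finite.

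For the last assertion, the annihilator of a finite-dimensional simple module is a maximal ideal of finite codimension, by fact 2. So condition (b) of Theorem A holds. ∎

Taking $Q=0$ shows that *every left Noetherian PI algebra over a field is essentially closed*, whether or not it is affine.

## 4. Proof of Theorem C

Let $S$ be the antipode and $\varepsilon$ the counit, and write $\Delta(h)=\sum h_1\otimes h_2$. Tensor products are over $K$ and carry the action given by $\Delta$. Make $V^*$ a module by $(h\varphi)(v)=\varphi(S(h)v)$, and choose dual bases $(v_i)$ of $V$ and $(\varphi_i)$ of $V^*$.

The evaluation map $V^*\otimes V\to K$ is $H$-linear, because $\sum S(h_1)h_2=\varepsilon(h)1$. The element $c=\sum_i v_i\otimes\varphi_i$ satisfies $hc=\varepsilon(h)c$. Indeed, under $V\otimes V^*\cong\operatorname{End}_K(V)$, the element $c$ is the identity and $hc$ is the action of $\sum h_1S(h_2)=\varepsilon(h)1$.

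By injectivity of $E(K)$, the evaluation map extends to an $H$-linear map $\psi:V^*\otimes E(V)\to E(K)$. Define
$$
\theta:E(V)\longrightarrow V\otimes E(K),\qquad
\theta(m)=(\mathrm{id}_V\otimes\psi)(c\otimes m)=\sum_i v_i\otimes\psi(\varphi_i\otimes m).
$$
This is a composite of $H$-linear maps, and $\theta(v)=v\otimes1$ for $v\in V$. Its kernel meets the essential submodule $V$ trivially, so $\theta$ is an embedding.

If $E(K)$ is locally finite, then $V\otimes E(K)$ is the sum of the finite-dimensional submodules $V\otimes W$, where $W$ runs over the finite-dimensional submodules of $E(K)$. Hence $E(V)$ is locally finite. The last assertion follows from (a) ⇔ (b) in Theorem A. ∎

**Example (the last assertion fails without a chain condition).** Suppose $\operatorname{char}K\ne2$. Let $G$ be the direct sum of countably many groups of order two, with generators $g_1,g_2,\dots$, and let $H=KG$. The antipode is the identity.

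For $g\in G$, the subspace $(1-g)E(K)$ is a submodule on which $g$ acts as $-1$. It meets $K$ trivially, so it is zero. Thus $G$ acts trivially on $E(K)$, and $E(K)$ is locally finite.

Now let $M=\prod_{n\ge1}K$, with $g_n$ changing the sign of the $n$th coordinate. The unit vectors $e_n$ span a locally finite submodule $N$. For $m=(m_n)\in M$ we have
$$(1-g_n)m=2m_ne_n.$$
This shows both that $N$ is essential in $M$ and that $(1,1,\dots)$ generates an infinite-dimensional submodule. So $H$ is not essentially closed.
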